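\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\bf A}}
\def\Pr{{\bf P}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\gp{{\mathfrak p}}
\def\Griff{{\rm Griff}}
\def\Fil{{\rm Fil}}
\def\Ind{{\rm Ind}}
\def\eps{\varepsilon}
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title[Correspondences and cycles on Chebyshev threefolds]{Real multiplication and Bloch's cycle on the Chebyshev threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the nodal threefolds
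\[
X_n:\quad P_n(x_1,x_2)=P_n(x_3,x_4),\qquad n\ge5,
\]
where $P_n$ is the Chebyshev polynomial of degree $n$ in two variables. We write $\tilde X_n$ for the blow-up at the nodes of the closure of $X_n$ in $\Pr^4$.

The quintic $\tilde X_5$ was studied by Consani and Scholten \cite{CS}. By counting points they proved that the semisimplified Galois representation on $H^3(\tilde X_5)$ is induced from a two-dimensional representation $\sigma$ over $\Q(\sqrt5)$. They also constructed a Hilbert modular form of weight $(2,4)$ which appeared to match $\sigma$, and Dieulefait, Pacetti and Sch\"utt \cite{DPS} proved that it does. Two geometric predictions of \cite{CS} have, as far as we know, remained open. The first is that the induced structure comes from algebraic correspondences. The second rests on the numerical observation that $L(H^3(\tilde X_5),s)$ has a simple zero at $s=2$. By Bloch's conjecture \cite{Bl}, there should then be a one-cycle over $\Q$ of infinite order in the Griffiths group of $\tilde X_5$. We prove both predictions, each for an infinite family of degrees.

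Let $F_n=\Q(\zeta_n+\zeta_n^{-1})$. For \emph{every} $n\ge5$, explicit correspondences decompose $H^3(\tilde X_n)$ into representations induced from dimension at most $8$. They cut out a motive $M_n$ of rank $\varphi(n)$ with real multiplication by $F_n$. Its Galois representation is induced from a two-dimensional, potentially Hilbert modular representation over $F_n$, with weights $2$ and $4$ (\cf theorem~\ref{induced}). For $n=5$ one has $M_5=H^3(\tilde X_5)$, and the Tate conjecture follows for all powers of the quintic (\cf corollary~\ref{tate}).

Our main result is theorem~\ref{main}. It concerns an explicit combination $z_n$ of lines in the exceptional quadrics, defined over $\Q$ and given in \eqref{z}.

\medskip
\noindent{\it If $n$ is a power of a prime $p\ge5$, then $z_n$ is rationally homologous to zero, and no nonzero multiple of it is algebraically equivalent to zero. Consequently, whenever $n$ has a prime factor $\ge5$, the Griffiths group of $\tilde X_n$ contains a class of infinite order defined over $\Q$.}
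\medskip

The case $n=5$ is the cycle asked for in \cite{CS}. The proof passes through a pencil of K3 surfaces whose periods are products of Legendre functions. If $z_n$ were torsion, certain ratios of integrals of these periods would be the absolute values of the conjugates of one element of $\Q(\zeta_n)$. The bad reduction at $p$ and a congruence with the newform of weight $4$ and level $6$ bound the denominator of this element. Elementary inequalities then show that its norm is too small.

Pushing down the automorphisms of a covering to obtain real multiplication is the method of \cite{TTV} for curves, and it was proposed for the quintic in \cite[\S6]{CS}. Other Hilbert modular Calabi--Yau threefolds are treated in \cite{CSvS}. Cycles on desingularized nodal hypersurfaces were studied by Schoen \cite{Sc}, and by Bloch in the second part of \cite{Bl}. The use of a period estimate to detect a class in the Griffiths group goes back to Harris \cite{Ha}, and the use of the Galois action to Bloch \cite{Bl}.

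We obtain only lower bounds for the rank of the Griffiths group. The upper bound in Bloch's conjecture remains open, and the degrees $2^a3^b$ are not covered by the main theorem.

Sections~\ref{s1} and \ref{s2} deal with the correspondences and the Galois representations. The cycle is defined in section~\ref{s3}. Sections~\ref{s4} and \ref{s5} transfer it to the K3 pencil. The denominators are bounded in section~\ref{s6} and the periods in section~\ref{s7}. References to \cite{CS} follow the arXiv numbering.

\section{The Chebyshev threefolds and their correspondences.}\label{s1}

In this paragraph we fix the notation and define an algebra of correspondences.

Let $T=\{y_1y_2y_3=1\}\subset{\bf G}_m^3$ and $W=\mathfrak S_3$. The first two elementary symmetric functions $x_1,x_2$ identify $T/W$ with $\A^2$. Put
\[
f(y)=\sum_i(y_i+y_i^{-1})=(1+y_1)(1+y_2)(1+y_3)-2,\qquad P_n(x_1,x_2)=f(y^n).
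\]
The function $f$ has six critical points, all non-degenerate. They are $(1,1,1)$ with value $6$, the three permutations of $(-1,1,-1)$ with value $-2$, and $(\zeta_3,\zeta_3,\zeta_3)^{\pm1}$ with value $-3$. The smooth level curves $E_t=\{f=t\}$ have genus one and six punctures. The loops around the punctures are the coroots of $T$.

The leading form of $P_n$ is $x_1^n+x_2^n$. Its critical points are non-degenerate, and they are the images of the critical points of $f(y^n)$ with free $W$-orbit \cite{Ch}. So the singular set $\Sigma$ of the closure $\bar X_n$ consists of nodes and lies in $X_n$.

We have $X_n=Y_n/W^2$, where
\[
Y_n=\{(y,y')\in T^2:\ f(y^n)=f(y'^n)\}.
\]
The map $Y_n\to Y_1$ is \'etale with group $G=T[n]^2$. Choose an equivariant smooth projective model $\tilde Y_n$ of $Y_n$ with a morphism $\pi:\tilde Y_n\to\tilde X_n$. For $h$ in the commutative algebra $\cH=\Q[G]^{W^2}$, define the correspondence $[h]=\frac1{36}\pi_*h\pi^*$.

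\begin{lem}\label{hecke}
On $H^3(\tilde X_n)$ one has $\pi^*[h]=h\pi^*$. In particular $\cH$ acts on $H^3(\tilde X_n)$.
\end{lem}
\begin{proof}
The Fermat surface at infinity and the exceptional quadrics have $H^3=0$. Hence $H^3_c(X_n)\to H^3(\tilde X_n)$ is onto, and identifies the target with ${\rm gr}^W_3H^3_c(X_n)$. The source is $H^3_c(Y_n)^{W^2}$, which is stable under $\cH$, and its map to $H^3(\tilde Y_n)$ is equivariant. So $\cH$ preserves $\pi^*H^3(\tilde X_n)$, and $\pi_*\pi^*=36$ gives the formula.
\end{proof}

The characters of $\cH$ correspond to pairs $(\mu,\mu')$ of $W$-orbits of characters of $T[n]$. Let $H_{\mu,\mu'}\subset H^3(\tilde X_n,\C)$ be the eigenspace. We call $\mu=y_1^ay_3^{-b}$ \emph{regular} if $a,b,a+b\not\equiv0\bmod n$. We put $\chi=y_1/y_3$. For $n\ge5$ its stabilizer in $W$ is trivial, and $\chi^k\in W\chi$ only for $k\equiv\pm1$.

For $a,b\ge1$ let $\Delta_{a,b}=\sum_w{\rm sgn}(w)\,w(y_1^ay_3^{-b})$. The Schur polynomial $S_{a,b}=\Delta_{a,b}/\Delta_{1,1}$ is $x_1^{a-1}x_2^{b-1}$ plus terms of lower degree. The form $S_{a,b}\,dx_1dx_2$ pulls back to $\pm\Delta_{a,b}\,d\log y_1\,d\log y_2$, so it is an eigenvector belonging to the orbit of $y_1^ay_3^{-b}$. For $0<k<n/2$, the pairs with $a+b<n$ which belong to the orbit of $\chi^k$ are
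\begin{equation}\label{three}
(k,k),\qquad(k,n-2k),\qquad(n-2k,k).
\end{equation}
By adjunction, the products $S_{a,b}(x_1,x_2)S_{a',b'}(x_3,x_4)$ with $a+b+a'+b'<n$ give a basis of $H^{3,0}(\tilde X_n)$. Therefore
\begin{equation}\label{h30}
h^{3,0}(H_{\chi^k,\chi^k})=1\ \text{ if }0<k<\tfrac n4,\qquad h^{3,0}(H_{\chi^k,\chi^k})=0\ \text{ if }\tfrac n4\le k<\tfrac n2.
\end{equation}

\section{Induced representations in every degree.}\label{s2}

In this paragraph we compute the eigenspaces by means of the fibration of $X_n$ over the common value $t$ of the two polynomials.

\begin{prop}\label{dims}
One has $\dim H_{\mu,\mu'}\le8$ for all $\mu,\mu'$, and $\dim H_{\chi,\chi}=2$. The interchange of $y$ and $y'$ acts trivially on the $(\chi,\chi)$-eigenspace of $H^4_c(Y_n,\C)$.
\end{prop}
\begin{proof}
Let $V$ be the local system on $\A^1-\{6,-2,-3\}$ formed by the $H^1$ of the projective curves $P_n=t$. Their holomorphic differentials are given by the $S_{a,b}$ with $a+b<n$, so $V=\bigoplus V_\mu$ with $\mu$ regular. After rescaling $x$ by $t^{1/n}$, the curve tends to the Fermat curve as $t\to\infty$. The differential $S_{a,b}$ tends to an eigenvector of the monodromy with eigenvalue $\zeta_n^{a+b}$. In particular $V$ has no invariants or coinvariants. By \eqref{three} and complex conjugation, the eigenvalues at infinity on $V_\chi$ are
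\begin{equation}\label{inf}
\zeta_n,\ \zeta_n,\ \zeta_n^{-1},\ \zeta_n^{-1},\ \zeta_n^2,\ \zeta_n^{-2}.
\end{equation}

The sheaf $R^0P_{n!}\Q$ is zero. The sheaf $R^1P_{n!}\Q$ has no punctual sections, and generically it is an extension of $V$ by a constant sheaf of weight $0$. The only reducible fiber of $P_n$ is the union of lines $P_n=-2$. Indeed, $W$ is transitive on the components of $E_6$ and of $E_{-3}$, and the loops around the punctures of each component generate $\pi_1(T)$. So only one term of the Leray spectral sequence for $H^3_c(X_n)$ has a part of weight $3$, and
\[
H_{\mu,\mu'}=H^1(\Pr^1,j_*(V_\mu\otimes V_{\mu'})).
\]

A regular $\mu$ defines a Kummer sheaf $L_\mu$ on $T$ which is ramified at every puncture of $E_t$. Hence $\tilde V_\mu=H^1_c(E_t,L_\mu)$ is pure, semisimple and of rank $6$. It contains $V_\mu$ as a summand, with equality when $\mu$ has trivial stabilizer. It has no constant summand, because $H^3_c(T,L_\mu)=0$.

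Call \emph{drop} the codimension of the local invariants. For a semisimple local system $N$, the Euler characteristic formula reads
\[
\dim H^1(\Pr^1,j_*N)=\sum{\rm drops}-2\,{\rm rank}\,N+2h^0(N).
\]
By Picard--Lefschetz, the monodromies of $\tilde V_\mu$ at $-2,-3,6$ are unipotent with blocks of size at most $2$, and have drops at most $3,2,1$. By the formula, the finite drops of each constituent add up to at least its rank. So all these inequalities are equalities. A constituent of rank one would be constant, so every constituent has rank at least $2$.

The drops of $\tilde V_\mu\otimes\tilde V_{\mu'}$ at $-2,-3,6$ are then $18,16,10$. Let $m$ and $h$ be the dimensions of its invariants at infinity and of its global invariants. Its $H^1$ has dimension
\[
44+(36-m)-72+2h=8-m+2h .
\]
The centralizer of a matrix of size at least $2$ has dimension at least $2$, so $m\ge2h$. This proves the first assertion.

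For $\mu=\mu'=\chi$, \eqref{inf} gives $m\ge10$, so $\dim H_{\chi,\chi}\le2h-2$. Suppose that $V_\chi$ is a sum of three irreducible summands $N_i$ of rank $2$. We may take them to be complex variations of Hodge structure \cite{De}. The formula gives $H^1(j_*(N_i\otimes N_i))=0$. The other terms come in isomorphic pairs, so $h^{3,0}(H_{\chi,\chi})$ is even, against \eqref{h30}.

Thus $V_\chi$ has at most two constituents. They have different drops at $6$, so they are neither isomorphic nor dual to each other. Hence $h\le2$, and $\dim H_{\chi,\chi}=2$ by \eqref{h30} and Hodge symmetry.

Since $V_\chi$ is symplectic, Schur's lemma now shows that all its invariant bilinear forms are alternating. The $(\chi,\chi)$-eigenspace of $H^4_c(Y_n)$ is the space of coinvariants of $V_\chi\otimes V_\chi$, and the interchange acts by $a\otimes b\mapsto-b\otimes a$. This action is therefore trivial.
\end{proof}

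Let $M_n\subset H^3(\tilde X_n,\Q)$ be the subspace with complexification $\bigoplus H_{\chi^k,\chi^k}$, where $0<k<n/2$ and $(k,n)=1$. Let $M_n^\perp$ be the sum of the other eigenspaces.

\begin{thm}\label{induced}
Let $n\ge5$.
\begin{enumerate}
\item $H^3(\tilde X_{n,\overline\Q},\overline\Q_\ell)$ is a direct sum of representations induced from representations of dimension at most $8$ over subfields of $\Q(\zeta_n)$.
\item A correspondence defined over $\Q$ projects $H^3(\tilde X_n)$ onto $M_n$. Correspondences defined over $F_n$ make $M_n$ an $F_n$-vector space of dimension $2$. Its $k$-th eigenspace has type $(3,0)+(0,3)$ if $k<n/4$, and $(2,1)+(1,2)$ otherwise.
\item For every finite place $\lambda$ of $F_n$ one has $M_n\otimes F_{n,\lambda}\simeq\Ind_{F_n}^\Q\sigma_{n,\lambda}$. The $\sigma_{n,\lambda}$ form a compatible system of absolutely irreducible two-dimensional representations. This system becomes Hilbert modular over a totally real extension of $F_n$.
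\end{enumerate}
\end{thm}
\begin{proof}
The Galois group acts on $G$ through $(\Z/n)^\times$, and it permutes the spaces $H_{\mu,\mu'}$ accordingly. The sum over an orbit is induced from the stabilizer. This gives (1).

The stabilizer of the class of $(\chi,\chi)$ is $\pm1$, so $\cH$ acts on $M_n$ through the field $F_n$. The corresponding idempotent is Galois invariant. Averaging $h$ with its image under inversion on $G$ does not change its action on $M_n$, and gives a correspondence defined over $F_n$. With \eqref{h30}, this proves (2) and the induction formula.

The compatibility follows from \cite{KM}. The field $F_n$ acts by self-adjoint operators, so $\det\sigma_{n,\lambda}$ is the $(-3)$-rd power of the cyclotomic character, which is totally odd. A de Rham character over a totally real field has even weight, so $\sigma_{n,\lambda}$ is absolutely irreducible. Its Hodge--Tate weights are distinct by (2). A compatible system over a totally real field which is irreducible, regular, odd and essentially self-dual is potentially automorphic by \cite[Theorem~A]{BLGGT}.
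\end{proof}

For $n=5$ one has $h^3=4$ \cite[\S3]{CS}, so $M_5=H^3(\tilde X_5)$. Let $g$ be the translation by $(\zeta_5,\zeta_5^{-1},1)$ on the first factor. The eigenvalues of $\frac1{36}\pi_*g\pi^*$ are
\[
\tfrac16(\zeta_5^{2k}+\zeta_5^{-2k}+2\zeta_5^k+2\zeta_5^{-k})=\tfrac1{12}(-3\pm\sqrt5).
\]
So its eigenspaces are $\sigma$ and its conjugate, as expected in \cite[\S6]{CS}.

\begin{cor}\label{tate}
On every power of $\tilde X_5$, over every number field, all Tate classes are algebraic.
\end{cor}
\begin{proof}
The even cohomology of $\tilde X_5$ is algebraic and $H^1=H^5=0$, so only the tensor powers of $H^3$ matter. By \cite{DPS}, $\sigma$ comes from a newform which is Steinberg at $2$, and so has no complex multiplication. The two constituents of $H^3$ have Hodge--Tate gaps $3$ and $1$. By Goursat's lemma the $\ell$-adic monodromy group contains ${\rm SL}_2\times{\rm SL}_2$. The tensor invariants of this group are generated by the two symplectic forms. These are linear combinations of the $(3,3)$-components of the diagonal and of $\pi_*g\pi^*$, which are algebraic.
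\end{proof}

\section{A cycle supported over the nodes.}\label{s3}

In this paragraph we define the cycle and state the main theorem. From now on $n$ is a power of a prime $p\ge5$, unless we say otherwise. We put $\zeta=\zeta_n$, $K=\Q(\zeta)$, $\cO=\Z[\zeta]$ and $\gp=(1-\zeta)$.

The curve $P_n=-2$ is the union of the lines
\[
L_i:\quad\zeta^{3i}+\zeta^{2i}x_1+\zeta^ix_2+1=0,\qquad i\in\Z/n,
\]
where $L_i$ is the image of $\{y_1=-\zeta^i\}$. For $i\ne j$ and $k\ne l$, the point $(L_i\cap L_j,L_k\cap L_l)$ is a node of $X_n$. The planes $L_i\times L_k$ and $L_i\times L_l$ cut lines of opposite rulings on its exceptional quadric. Let $d(ij,kl)$ be the first line minus the second, and put $d(ij,kl)=0$ if $i=j$ or $k=l$. Up to rational equivalence on the quadric, $d$ is alternating in $(i,j)$ and in $(k,l)$. Define
\begin{equation}\label{z}
z_n=\sum_{\substack{i,j,k,l\in\Z/n\\ j-i=k+2l}}\bigl(d(ij,kl)-d(kl,ij)\bigr).
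\end{equation}
The Galois group multiplies all the indices by a unit, so $z_n$ is defined over $\Q$.

We write $\Griff$ for the group of codimension two cycles over $\C$ which are homologous to zero, modulo algebraic equivalence, tensored with $\Q$.

\begin{thm}\label{main}
\begin{enumerate}
\item If $n$ is a power of a prime $p\ge5$, then $z_n$ defines a nonzero element of $\Griff(\tilde X_n)$. The cycles $[h]z_n$ defined over $F_n$ span a subspace of dimension at least $\varphi(n)/2$.
\item For every integer $n$ with a prime factor $\ge5$, some cycle defined over $\Q$ has nonzero class in $\Griff(\tilde X_n)$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the paper. The $H^3$ of the link of a node is spanned by the difference of the two rulings. We may thus regard $z_n$ as an element of $\bigoplus_{P\in\Sigma}H^3({\rm link}\,P)$, and pull it back to the nodes of $Y_n$.

Let $s_1$ and $s_2$ act on the first and on the second factor of $T^2$ by $y\mapsto(y_3^{-1},y_2^{-1},y_1^{-1})$, and let $s_3$ interchange the factors. These involutions lift those of \cite[\S3]{CS}. They preserve the function
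\[
r=\chi(y)\chi(y').
\]
For a $\Q[G]$-module, call \emph{primitive part} the summand on which $G$ acts through the characters $r^k$ with $(k,n)=1$. It is a $K$-vector space.

\begin{lem}\label{homtriv}
One has $s_iz_n=-z_n$ for $i=1,2,3$. The pull-back of $z_n$ has nonzero primitive part. The class of $z_n$ in $H^4(\tilde X_n,\Q)$ is zero.
\end{lem}
\begin{proof}
The involution $s_1$ negates the first two indices of $d$, $s_2$ negates the last two, and $s_3$ exchanges the two pairs. Since $d$ is alternating, the first assertion follows.

Write $d(ij,kl)=([i]\wedge[j])\otimes([k]\wedge[l])$ and $b_m=\sum_i\zeta^{mi}[i]$. Then
\[
nz_n=\sum_{m\ne0}\bigl((b_m\wedge b_{-m})\otimes(b_m\wedge b_{2m})-(b_m\wedge b_{2m})\otimes(b_m\wedge b_{-m})\bigr).
\]
A point of $T$ over $L_i\cap L_j$ has coordinates $-\zeta^i,-\zeta^j,\zeta^{-i-j}$ in some order. Up to sign, $\zeta^{i-j}$ and $\zeta^{i+2j}$ are ratios of two of these coordinates. So the pull-back of the $m$-th term involves only characters of $G$ in the $W^2$-orbit of $r^m$. The terms $m=\pm1$ have nonzero sum, since $b_1\wedge b_{-1}$, $b_1\wedge b_2$ and $b_{-1}\wedge b_{-2}$ are independent. The pull-back is $W^2$-invariant, so its $r$-component is nonzero.

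Consider the image of $z_n$ under the maps $H^3({\rm link}\,P)=H^4_P(X_n)\to H^4_c(X_n)\subset H^4_c(Y_n)$. Its $r^m$-component is anti-invariant under $s_3$. It is also invariant, by proposition~\ref{dims} in degree $n/(n,m)$ and Galois conjugation of the coefficients. So these components vanish, and by $W^2$-invariance the whole image vanishes. Hence $z_n$ is the residue of a class in $H^3(\bar X_n-\Sigma)$. The Gysin sequence of the exceptional divisor now gives the last assertion.
\end{proof}

The classes in $H^3(\bar X_n-\Sigma,\Q)$ with residue in $\Q z_n$, taken modulo $M_n^\perp$, form an extension
\begin{equation}\label{ext}
0\to M_n\to E(z_n)\to\Q(-2)\to0 .
\end{equation}
It is the $M_n$-component of the Abel--Jacobi class of $z_n$ in mixed realizations \cite[\S9]{Ja}. From now on all Galois actions are twisted by $\Q_\ell(2)$. We say that \eqref{ext} \emph{splits} if some rational class with residue $z_n$ is a Hodge class and is fixed, for all $\ell$, by an open subgroup of $G_\Q$. By weights such a class is unique, so it is fixed by all of $G_\Q$.

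\begin{lem}\label{reduce}
If \eqref{ext} does not split for any $n$, then theorem~\ref{main} holds.
\end{lem}
\begin{proof}
Let $h\in\cH$ have nonzero image in $F_n$, and suppose that $[h]z_n$ is zero in $\Griff(\tilde X_n)$. Over some number field, a multiple of it is then rationally equivalent to the image of a divisor of degree zero on a curve $C$ under a correspondence. So its Abel--Jacobi class comes from an extension by $H^1(C)(-1)$.

The largest sub-Hodge structure of $M_n$ of type $(2,1)+(1,2)$ is an $F_n$-subspace whose eigenspace for $k=1$ vanishes. It is therefore zero, and so is the map $H^1(C)(-1)\to M_n$. As $h$ is invertible on $M_n$, the extension \eqref{ext} splits. This proves (1).

For (2), let $p\ge5$ divide $n$. The map $y\mapsto y^{n/p}$ induces a finite surjection $X_n\to X_p$ over $\Q$. The group $\Griff$ is a birational invariant, and pull-back by a generically finite surjection is injective on it.
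\end{proof}

\section{A pencil of K3 surfaces.}\label{s4}

In this paragraph we study the fibers of the function $R=\chi(y)\chi(y')$ on $Y_1$. Its pull-back to $Y_n$ is $r^n$.

Write $y=(e^{i(\theta+\phi)},e^{-2i\theta},e^{i(\theta-\phi)})$, and similarly for $y'$. Then $f=2\cos2\theta+4\cos\theta\cos\phi$, and $R=e^{2i\psi}$ with $\psi=\phi+\phi'$. Put
\begin{gather*}
c=\cos\psi,\qquad u=\cos(\theta+\theta'),\qquad v=\cos(\theta-\theta'),\\
w=i\sin(\theta+\theta')\sin(\theta-\theta')(\cos\theta\sin\phi+\cos\theta'\sin\phi').
\end{gather*}
The equation of $Y_1$ is $\cos\theta\cos\phi-\cos\theta'\cos\phi'=\sin(\theta+\theta')\sin(\theta-\theta')$. It implies
\begin{equation}\label{k3}
w^2=(1-u^2)(1-v^2)\bigl(c(u+v)-u^2-uv-v^2+u^2v^2\bigr).
\end{equation}
The involution $(c,u,v,w)\mapsto(-c,-u,-v,w)$ preserves $\varpi=du\,dv/w$. We use it to descend the family \eqref{k3} to the line with coordinate $\xi=1-c^2$. Then we pull back by $\xi=-(R-1)^2/4R$. We obtain a family over the $R$-line, with an involution $\iota$ covering $R\mapsto R^{-1}$.

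The formulas above define a dominant rational map over $\Q$ from $Y_1$ to this family. It pulls $\varpi\wedge d\psi$ back to a constant multiple of the residue form $d\theta\,d\phi\,d\theta'd\phi'/d(f-f')$. The involutions $s_1,s_2$ exchange $u$ and $v$, and $s_3$ negates $w$. So each $s_i$ negates $\varpi$. The element $w_0\in W^2$ which negates $\phi$ and $\phi'$ acts as $\iota$ followed by $w\mapsto-w$.

The last factor of \eqref{k3} has discriminant $(v-c)(4v^3-3v-c)$ with respect to $u$. It meets the line $v=\pm1$ at $u=\mp1$ and $u=\infty$, and symmetrically in $u,v$. So over $\Z[\frac16,c,(c^3-c)^{-1}]$ the branch curve, of bidegree $(4,4)$, has six nodes and two ordinary triple points in every fiber. Blowing up these sections gives a smooth family of K3 surfaces. Let $\cG$ be the orthogonal complement in $R^2\Q$ of the generic N\'eron--Severi group. We identify a local section of $\cG$ with its period against $\varpi$, which determines it.

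Let $\mathsf P_\nu(c)={}_2F_1(-\nu,1+\nu;1;\frac{1-c}2)$ be the Legendre function. For $-1<c<1$ put
\[
A_\pm=\mathsf P_{-1/12}(\pm c),\qquad B_\pm=\mathsf P_{-5/12}(\pm c).
\]

\begin{lem}\label{period}
After rescaling $\varpi$ by a constant, $A_+B_+$ is a section of $\cG$.
\end{lem}
\begin{proof}
With $q=(1-c)/2$ one has
\[
\varpi=\frac{du\,dv}{(1-u^2)(1-v^2)}\Bigl(1-\frac q{(1-u)(1-v)}-\frac{1-q}{(1+u)(1+v)}\Bigr)^{-1/2}.
\]
For small $q$, integrate over the torus $|1-u|=|1-v|=2/3$. Up to a constant the result is
\[
\sum_m\frac{(\frac12)_m}{4^mm!}\sum_i\binom mi^3q^i(1-q)^{m-i}=\sum_m\frac{(\frac12)_m}{4^mm!}\sum_k\frac{(m+k)!}{k!^3(m-2k)!}\Bigl(\frac\xi4\Bigr)^k,
\]
by MacMahon's identity. Write $(\frac12)_m/(4^mm!)=\frac1\pi\int_0^{1/4}t^m(t(\frac14-t))^{-1/2}dt$, sum over $m$, and put $t=x/(3+x)$. We get $\frac2{\sqrt3}\sum a_k\xi^k$, where
\[
a_k=\frac{(\frac13)_k(\frac23)_k}{k!^2}\,m_k,\qquad m_k=\frac1\pi\int_0^1\Bigl(\frac{x^2(3+x)}4\Bigr)^k\frac{dx}{\sqrt{x(1-x)}}.
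\]
For $k\ge1$ one has
\begin{multline}\label{rec}
32(k+1)(3k+1)(3k+2)m_{k+1}-(576k^3+288k^2+190k+23)m_k\\+18k(4k-1)(4k-3)m_{k-1}=0 .
\end{multline}
Indeed, the integrand is the derivative of $(x^2(3+x)/4)^{k-1}(3+x)\sqrt{x(1-x)}\,H(x)$, with
\begin{multline*}
H=12k(4k-1)+12k(2k-1)x-(36k^2+45k+\tfrac{23}2)x^2\\-(30k^2+33k+\tfrac{23}3)x^3-(6k^2+6k+\tfrac43)x^4 .
\end{multline*}

Let $\partial=\xi\,d/dc$. The Legendre equations are $\partial^2A=\frac{11}{144}\xi A$ and $\partial^2B=\frac{35}{144}\xi B$. So $Z=AB$ satisfies
\[
\partial\bigl(\xi^{-1}(\partial^3Z-\tfrac{23}{36}\xi\,\partial Z-\tfrac{23}{72}(\partial\xi)Z)\bigr)+\tfrac1{36}\xi Z=0 .
\]
For a series $\sum a_k\xi^k$, this equation is the recurrence \eqref{rec}. Both our series and $A_+B_+$ begin with $1+\frac{23}{288}\xi$, so they coincide.
\end{proof}

Let $a=2\sin\frac\pi{12}$ and $b=2\sin\frac{5\pi}{12}$, so that $ab=1$ and $a^2+b^2=4$. Define
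\[
e_\pm=A_\pm B_\pm,\qquad g_\pm=-i(aA_\pm B_\mp+bA_\mp B_\pm),\qquad\Lambda=\Z e_++\Z e_-+\Z g_++\Z g_- .
\]
The monodromy $\mathsf U$ around $c=1$ fixes $A_+,B_+$, and sends $A_-,B_-$ to $A_--iaA_+$, $B_--ibB_+$. Hence
\begin{equation}\label{U}
\begin{aligned}
\mathsf Ue_+&=e_+,&\mathsf Ue_-&=e_-+g_+-e_+,\\
\mathsf Ug_+&=g_+-2e_+,&\mathsf Ug_-&=g_--4e_+ .
\end{aligned}
\end{equation}
The substitution $\mathsf J:c\mapsto-c$ exchanges the subscripts $\pm$, and the monodromy around $c=-1$ is $\mathsf{JUJ}$. On the $R$-line, the monodromy is trivial at $-1$, it is $\mathsf U^2$ at $1$, and it is $\mathsf T=\mathsf U^{-1}\mathsf J$ at $0$. At $0$ and at $\infty$ the exponents are $\frac14,\frac13,\frac23,\frac34$.

\begin{lem}\label{lattice}
One has $\cG=\Lambda\otimes\Q$, and $\cG$ is absolutely irreducible on the $c$-line. For every $\ell$, the lattice $\Lambda\otimes\Z_\ell$ is stable under the arithmetic fundamental group of the $\xi$-line.
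\end{lem}
\begin{proof}
The very general fiber of $\cG$ is a simple Hodge structure, so the local system $\cG$ is isotypic over $\Q$ \cite{De}. It contains the translates of $e_+$, which span $\Lambda\otimes\Q$. The operator $(\log\mathsf U^2)^2$ on $\cG$ is nonzero by \eqref{U}, and its rank is at most $h^{2,0}=1$ by the theory of the limit mixed Hodge structure. So $\cG\otimes\C$ has a single constituent.

The line spanned by $e_+$ is the image of this operator. The decomposition group at $\xi=0$ therefore multiplies $e_+$ by $\ell$-adic units. This group surjects onto $G_\Q$, and $\Lambda$ is spanned by the translates of $e_+$ under the geometric monodromy group $\langle\mathsf U,\mathsf J\rangle$. The last assertion follows.
\end{proof}

The point $(\theta,\phi,\theta',\phi')=(0,\pi,\frac\pi2,-\frac\pi2)$ is the node
\[
P_0=\bigl((-1,1,-1),(1,-1,-1)\bigr)
\]
of $Y_1$. It lies over $R=-1$, and $c,u,v,w$ are local coordinates on $T^2$ there. So near $P_0$ the threefold $Y_1$ is isomorphic to the total space of \eqref{k3} near the origin.

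\begin{lem}\label{van}
The projection to $\cG$ of the vanishing cycle at $P_0$ is a nonzero multiple of $e_+-e_-$.
\end{lem}
\begin{proof}
Put $u+v=\frac{2c}3(1+x)$ and $u-v=\frac{2c}{\sqrt3}y$. Up to a constant, the period of the vanishing cycle is
\[
c\iint\frac{1+\frac{c^2}9((1+x)^2+3y^2)+O(c^4)}{\sqrt{1-x^2-y^2+\frac{c^2}{27}((1+x)^2-3y^2)^2}}\,dx\,dy,
\]
taken over the oval close to the unit disc. This is an odd function of $c$. The numerator contributes $\frac7{27}$ and the denominator $\frac16$ to the relative coefficient of $c^2$, so the period is $2\pi(c+\frac{23}{54}c^3+\cdots)$.

Let $A^{\rm ev},B^{\rm ev}=1+\cdots$ and $A^{\rm od},B^{\rm od}=c+\cdots$ be the even and odd solutions of the Legendre equations. Then $A^{\rm od}B^{\rm ev}=c+\frac{101}{216}c^3+\cdots$ and $A^{\rm ev}B^{\rm od}=c+\frac{89}{216}c^3+\cdots$. So the period is proportional to $A^{\rm od}B^{\rm ev}+3A^{\rm ev}B^{\rm od}$. On the other hand
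\[
\frac{\mathsf P_\nu'(0)}{\mathsf P_\nu(0)}=-2\,\frac{\Gamma(1+\frac\nu2)\Gamma(\frac12-\frac\nu2)}{\Gamma(\frac12+\frac\nu2)\Gamma(-\frac\nu2)} .
\]
Hence the ratio of the two corresponding coefficients of $e_+-e_-$ is
\[
\frac{\Gamma(\frac1{24})\Gamma(\frac{11}{24})\Gamma(\frac{17}{24})\Gamma(\frac{19}{24})}{\Gamma(\frac5{24})\Gamma(\frac7{24})\Gamma(\frac{13}{24})\Gamma(\frac{23}{24})},
\]
which equals $3$ by the triplication formula.
\end{proof}

\section{From the cycle to the pencil.}\label{s5}

In this paragraph we turn a splitting of \eqref{ext} into a class on $U=\Pr^1_R-\{0,\pm1,\infty\}$.

Let $[n]$ be the covering $r\mapsto R=r^n$, and put $L=[n]_*\Z\otimes_{\Z[\mu_n]}\cO$. This is a local system of free $\cO$-modules of rank one. We normalize $\zeta$ to be its monodromy around $0$. The group $G_\Q$ and the involution $\iota:r\mapsto r^{-1}$ act semilinearly on the cohomology of $\Lambda\otimes L$.

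\begin{prop}\label{transfer}
Suppose that \eqref{ext} splits. Then there is a Hodge class $\eps\in H^1(U,\cG\otimes L)$ of type $(2,2)$ which is fixed by $G_\Q$ and satisfies $\iota\eps=-\eps$. Its residue is zero at $R=1$, and it is $\kappa(e_+-e_-)$ at $R=-1$, with $\kappa\in K^\times$.
\end{prop}
\begin{proof}
Let $Y'$ be an equivariant projective compactification of $Y_n$, smooth outside the set $\Sigma'$ of nodes of $Y_n$, on which $r$ and the map to $\bar X_n$ are morphisms. Lift the splitting class to $H^3(\bar X_n-\Sigma)$, pull it back to $Y'-\Sigma'$, and let $\eps'$ be its primitive part. By lemma~\ref{hecke} the pull-back of $M_n^\perp$ has no primitive part. So $\eps'$ is a Hodge class fixed by $G_\Q$. It is also fixed by $w_0$.

The restriction of $\eps'$ to a general fiber of $R$ vanishes, since the $H^3$ of that fiber has odd weight. Over a small open set $U'\subset U$, the class $\eps'$ thus lies in $H^1(U',R^2\Q)$. Push it forward to the K3 family over the $r$-line and project to $\cG\otimes L$. Call the result $\eps$. The involution $w\mapsto-w$ acts by $-1$ on $\cG$, so $\iota\eps=-\eps$.

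We compute the residues. Let $D$ be a small disc about $R_0\in\C^\times$. Consider a class over $D$, defined outside the nodes, which vanishes on the general fiber and on the links of the nodes. It extends to a resolution, whose $H^3$ over $D$ has weights $\le3$. As $H^1(D-R_0,R^2\Q)$ has weights $\ge4$, its residue is zero. So the residue of $\eps$ at $R_0$ depends only on the restrictions of $\eps'$ to the links over $R_0$. These restrictions form the primitive part of the pull-back of $z_n$. By lemma~\ref{homtriv} this vector is nonzero and each $s_i$ negates it. It is fixed by the kernel of $r$ on $G$.

A node of $Y_n$ over a diagonal node of $Y_1$ has the form $(y,hy)$ with $h\in T[n]$. The automorphism $(h^{-1},h)\circ s_3$ negates our vector. It fixes pointwise the smooth surface $y'=hy$ through the node, so it preserves each ruling there. Hence the vector has coefficient zero at this node.

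Of the fourteen nodes of $Y_1$, ten are diagonal or become so after applying $s_1$. The other four form the orbit of $P_0$ under $\langle s_1,s_2,s_3\rangle$. So $\eps$ has no residue outside $R=-1$. In particular it extends to $U$.

The group generated by $G$ and the $s_i$ is transitive on the nodes over this orbit. Our vector is therefore a nonzero $K$-multiple of the projection of a single node $P$ over $P_0$ to the primitive part on which all $s_i=-1$. The residue map is equivariant, and $\cG\otimes L$ is itself of this type. So the residue of $\eps$ is a nonzero $K$-multiple of the residue attached to $P$. The Lefschetz thimble from $P$ generates the cohomology of its link, and its residue is the vanishing cycle. Now apply lemma~\ref{van}.
\end{proof}

We describe $H^1(U,\Lambda\otimes L)$ by locally finite chains. The number $(\zeta^2+1)(\zeta^2+\zeta+1)$ is a unit, so $\Lambda\otimes L$ has no cohomology on $0<|R|<1$ or on $1<|R|<\infty$. Every class is therefore represented by a unique chain
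\[
(x,x')=x\otimes\{0<\psi<\tfrac\pi2\}+x'\otimes\{\tfrac\pi2<\psi<\pi\},\qquad x,x'\in\Lambda\otimes\cO .
\]
Its residue at $-1$ is $x-x'$. Its residue at $1$ is the class of $\delta(x,x')=\zeta\mathsf Tx'-x$ modulo
\[
(\mathsf U^2-1)\Lambda\otimes\cO=4\cO e_++2\cO g_+ .
\]
Let $\cE$ be the lattice of classes with zero residue at $1$. Let $\cN=H^1(\Pr^1,j_*(\Lambda\otimes L))$ be the saturated sublattice of $\cE$ where $x=x'$. The $\ell$-adic completions of both are stable under $G_\Q$ and $\iota$. Put
\begin{gather*}
\Theta=(e_+,e_-),\\
\gamma_1=(e_++\zeta e_-,\,e_++\zeta e_-),\qquad\gamma_2=(g_++\zeta g_-,\,g_++\zeta g_-).
\end{gather*}
From \eqref{U} we find
\begin{equation}\label{bdry}
\begin{aligned}
\delta\Theta&=(\zeta-1)e_+,\\
\delta\gamma_1&=(\zeta^2-\zeta-1)e_+-\zeta g_+,\\
\delta\gamma_2&=(2\zeta^2+4\zeta)e_++(\zeta^2-1)g_+ .
\end{aligned}
\end{equation}
The determinant of the last two rows is the unit $(\zeta^2+1)(\zeta^2+\zeta+1)$. So $\gamma_1,\gamma_2$ is a $K$-basis of $\cN\otimes\Q$. Moreover some $\Theta'\in\Theta+\cO\gamma_1+\cO\gamma_2$ lies in $\cE$. In the situation of proposition~\ref{transfer} we can write
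\begin{equation}\label{coords}
\eps_1:=\kappa^{-1}\eps=\Theta-t_1\gamma_1-t_2\gamma_2,\qquad t_1,t_2\in K .
\end{equation}

\section{Reduction mod.\ $p$ and denominators.}\label{s6}

In this paragraph we bound the denominator of $t_1$. The first lemma controls all the primes other than $p$. For $n=5$ it agrees with the fact, found by computer in \cite{DPS}, that a quadratic twist of the Hilbert form is Steinberg at $\sqrt5$.

\begin{lem}\label{inertia}
Let $g$ be an element of an inertia group at $p$ with $g\zeta=\zeta^{-1}$. For $\ell\ne p$, one has $(g\iota-1)^2=0$ on $\cN\otimes\Q_\ell$.
\end{lem}
\begin{proof}
We work over the strict henselization of $\Z_{(p)}$, and use nearby cycles \cite{SGA}. The K3 family has good reduction. So $\cG_\ell$ is lisse away from the sections $\xi=0,1,\infty$, and it is tame along them by Abhyankar's lemma. On the $R$-line it extends across $R=-1$. Let $\mathcal F$ be its direct image on $\Pr^1$.

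The sheaf $[n]^*\mathcal F$ is locally acyclic away from the closed point $r=1$. On the special fiber $[n]$ is a universal homeomorphism. So, away from $R=1$, the nearby cycles of $[n]_*[n]^*\mathcal F$ reduce to those of its summand $\mathcal F$. Hence $R\Psi(\mathcal F\otimes L)$ is supported at $R=1$, and its stalk in degree one is $\cN\otimes\Q_\ell$. The same argument shows that $R\Psi(L\otimes\Q_\ell)=0$ at every point.

On the strict henselization at the closed point $\xi=0$, the sheaf $\cG_\ell$ is given by the unipotent operator $\mathsf U$. So near $R=1$ the sheaf $\mathcal F$ has an $\iota$-stable filtration with graded pieces $\Q_\ell^2$, $j_!\Q_\ell$, $j_!\Q_\ell$, all pulled back from the $\xi$-line. The first piece contributes nothing. Each of the others contributes the fiber of $L\otimes\Q_\ell$ at $R=1$, in degree one. This fiber is a quotient of $\Q_\ell[\mu_n]$, on which $g\iota$ acts trivially.
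\end{proof}

At $\ell=p$ we need to recognize the Galois module $\cN$. The primitive part of ${\rm gr}^W_3H^3_c(Y_n)$ is $M_n\otimes_{F_n}K$. Push-forward to the pencil maps it to $\cN\otimes\Q$, compatibly with $K$ and $G_K$. It sends the holomorphic forms of characters $r^{\pm1}$ to nonzero multiples of $R^{\pm1/n}\varpi\,d\psi$. These have nonzero period on $\gamma_1$, by \eqref{CD1} and lemma~\ref{ineq} below. At one embedding of $K$, the image thus contains nonzero classes of types $(3,0)$ and $(0,3)$. Hence
\begin{equation}\label{iso}
M_n\otimes_{F_n}K\simeq\cN\otimes\Q .
\end{equation}

\begin{lem}\label{modp}
If $p\ge7$, then $G_K$ fixes no nonzero vector of $\cN/\gp\cN$. If $p=5$, then a Frobenius element at $11$ fixes no vector of $\cN/\gp^3\cN$ which is nonzero modulo $\gp$.
\end{lem}
\begin{proof}
The description by chains remains valid over $\Z_p$ for $\zeta=1$, because the determinant is then $6$. It commutes with reduction of the coefficients. So $\cN/\gp\cN$ is the reduction of a lattice in the two-dimensional space $H^1(\Pr^1,j_*\cG)$.

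For $y=(\frac ab,\frac bc,\frac ca)$ one has $f+3=(a+b+c)(\frac1a+\frac1b+\frac1c)$. Hence $Y_1$ is birational to the fiber square of the elliptic modular surface for $\Gamma_1(6)$. The $H^3$ of this rigid threefold is attached to the newform
\[
f_6=\bigl(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\bigr)^2=q-2q^2-3q^3+4q^4+6q^5+\cdots
\]
(\cf \cite{HSGS}). It maps isomorphically onto $H^1(\Pr^1,j_*\cG)$, by the argument used for \eqref{iso}.

Let $p\ge7$, and suppose that the representation of $f_6$ mod $p$ is reducible over $\overline\F_p$. It is semistable at $2$ and $3$, so its constituents are powers of the cyclotomic character. By Fontaine--Laffaille theory the exponents are $0$ and $3$. Then $6\equiv1+5^3\bmod p$, which is false. So the representation is absolutely irreducible. As $K/\Q$ is abelian, $G_K$ fixes no nonzero vector.

Let $p=5$. The Frobenius at $11$ acts trivially on $\cO/\gp^3$. The sheaf $L/\gp^3$ is the same for all powers $n$ of $5$, since $\zeta^5\equiv1\bmod\gp^3$. So we may take $n=5$. By \eqref{iso} and \cite[\S6]{CS}, the characteristic polynomial of Frobenius before twisting is $X^2+(58\pm2\sqrt5)X+1331$. Its value at $11^2$ is $11^2(190\pm2\sqrt5)$. This has $\gp$-adic valuation $2$, whereas a fixed vector as in the statement would force valuation at least $3$.
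\end{proof}

\begin{prop}\label{integral}
In \eqref{coords} one has $t_1\in\cO$ if $p\ge7$, and $(1-\zeta)^2t_1\in\cO$ if $p=5$.
\end{prop}
\begin{proof}
Write $\eps_1=\Theta'-\nu$ with $\nu\in\cN\otimes\Q$. Let $\ell\ne p$. The operator $g\iota$ is $K$-linear and negates $\eps_1$. So $(g\iota+1)\nu=(g\iota+1)\Theta'$ lies in $\cN\otimes\Z_\ell$. By lemma~\ref{inertia}, so does $(3-g\iota)(g\iota+1)\nu=4\nu$.

Let $k\ge0$ be minimal with $\nu'=(1-\zeta)^k\nu\in\cN\otimes\Z_p$. If $k>0$, then $\nu'$ is nonzero modulo $\gp$. Modulo $\gp^k\cE$, it is congruent to $-(1-\zeta)^k\eps_1$, which is a $K$-multiple of the invariant class $\eps$. Such a multiple is fixed by $G_K$. So $k=0$ for $p\ge7$, by lemma~\ref{modp}.

If $p=5$, then $\zeta^{11}\equiv\zeta\bmod\gp^5$. So the Frobenius at $11$ multiplies every element of $K^\times$ by a unit congruent to $1$ modulo $\gp^4$. For $k\ge3$ it would fix $\nu'$ modulo $\gp^3$. Hence $k\le2$.

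Put $\lambda=4(1-\zeta)^k$. Both $\lambda\eps_1$ and $\lambda\Theta$ lie in $\cE$, so
\[
\lambda t_1\,\delta\gamma_1+\lambda t_2\,\delta\gamma_2\in4\cO e_++2\cO g_+ .
\]
Since the determinant in \eqref{bdry} is a unit, $\lambda t_1$ and $\lambda t_2$ lie in $2\cO$. The coefficient of $e_+$ then gives $(\zeta^2-\zeta-1)\lambda t_1\in4\cO$. Modulo $2$, the first factor is the unit $\zeta^2+\zeta+1$. Hence $\lambda t_1\in4\cO$.
\end{proof}

\begin{rem}
Let $p\ge7$. The representation of $f_6$ mod $p$ is ramified at $2$ or $3$, by level lowering and the absence of cusp forms of weight $4$ and level $1$. Its image therefore contains ${\rm SL}_2(\F_p)$. By \eqref{iso}, for $\lambda|p$ the reduction of $\sigma_{n,\lambda}$ is its restriction to $F_n$, up to a quadratic twist. So this reduction is modular and has large image. These facts and theorem~\ref{induced} are the hypotheses of the lifting theorem in the recent preprint \cite{Di}, in its potentially semistable form. Granting that theorem, $\sigma_{n,\lambda}$ is Hilbert modular over $F_n$ itself. Nothing else in this paper depends on \cite{Di}.
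\end{rem}

\section{The periods.}\label{s7}

In this paragraph we compute the conjugates of $t_1$ and finish the proof.

Let $\tau:K\to\C$ send $\zeta$ to $e^{2\pi i\alpha}$, with $-\frac13<\alpha<\frac23$. The Hodge class $\eps_1$ pairs to zero with $\Fil^2H^1_c(U,\cG\otimes L^\vee)_\C$. We recall the description of this space, which is dual to that in \cite[\S13]{Zu}. Extend the flat bundle to $\Pr^1$ by those meromorphic sections whose periods tend to zero at the punctures. Then $\Fil^2H^1_c$ is the first hypercohomology group of
\[
\Fil^2\xrightarrow{\ \nabla\ }\Fil^1\otimes\Omega^1(\log).
\]
The forms below have at most logarithmic growth at $R=\pm1$. They therefore satisfy the condition there, and they pair with our chains by convergent integrals.

\medskip
\noindent{\it The range $|\alpha|<\frac13$.} Take $\omega=e^{2i\alpha\psi}\varpi\,d\psi$, a multiple of $R^\alpha\varpi\,dR/R$. If $|\alpha|<\frac14$, its exponents at $0$ and $\infty$ are positive, so it defines a class in $\Fil^2$.

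If $\frac14<\alpha<\frac13$, the only bad term is $R^{\alpha-1/4}dR/R$ at infinity. It is removed by subtracting a multiple of $\nabla(R^\alpha\varpi)$ on a small disc about $\infty$. Since $R^\alpha\varpi$ is a section of $\Fil^2$, we obtain a \v Cech cocycle of the complex above. It has the same integrals as $\omega$ on the unit circle. Negative $\alpha$ are treated symmetrically.

Using $\psi\mapsto\pi-\psi$, we find that the periods of $\omega$ on $\Theta,\gamma_1,\gamma_2$ are $2e^{i\pi\alpha}D$, $2\tau(\zeta)C$ and $2i\tau(\zeta)C'$. Here $C'=-i\int_0^\pi g_-\cos(2\alpha\psi)\,d\psi$ is real, and
\begin{equation}\label{CD1}
C=\int_0^\pi e_-\cos(2\alpha\psi)\,d\psi,\qquad D=\int_{\pi/2}^\pi e_-\cos(\alpha(2\psi-\pi))\,d\psi .
\end{equation}

\medskip
\noindent{\it The range $\frac13<\alpha<\frac23$.} Put $\beta=\frac12-\alpha$ and $\mathcal D=c-12(1-c^2)\,d/dc$. By the contiguity relation, $\mathcal DA_\pm=\pm\mathsf P_{1/12}(\pm c)$. Let $\tilde\varpi$ be the section whose period on $AB$ is $(\mathcal DA)B$.

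By lemma~\ref{lattice}, the cup product on $\cG$ is proportional to the product of the two Wronskian pairings. So $\tilde\varpi$ is orthogonal to $\varpi$, which means that it lies in $\Fil^1$. It is odd under $\mathsf J$, and its periods are $O(|c|^{-1/3})$ at infinity. Hence $\omega=e^{-2i\beta\psi}\tilde\varpi\,d\psi$ is a form with the required monodromy, and its exponents at $0$ and $\infty$ are at least $\frac16-|\beta|>0$. So it defines a class in $\Fil^2$.

Its periods on $\Theta,\gamma_1,\gamma_2$ are $2e^{i\pi\alpha}D$, $-2\tau(\zeta)C$ and $-2i\tau(\zeta)C'$. Again $C'$ is real, and it is even in $\beta$. With $\tilde e=\mathsf P_{1/12}(-c)\mathsf P_{-5/12}(-c)$,
\begin{equation}\label{CD2}
C=\int_0^\pi\tilde e\cos(2\beta\psi)\,d\psi,\qquad D=\int_{\pi/2}^\pi\tilde e\sin(\beta(2\psi-\pi))\,d\psi .
\end{equation}

\medskip
In both ranges, \eqref{coords} gives
\[
\tau(t_1)C+i\tau(t_2)C'=\pm e^{-i\pi\alpha}D .
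\]
Replacing $\tau$ by $\bar\tau$ changes the sign of $\alpha$ in the first range and of $\beta$ in the second. This leaves $C,C'$ unchanged and conjugates the right-hand side. Adding the first equation to the conjugate of the second, we eliminate $t_2$ and get
\begin{equation}\label{abs}
|\tau(t_1)|\cdot|C|=|D| .
\end{equation}

\begin{lem}\label{ineq}
In \eqref{CD1} one has $0<D<C$ for $0\le\alpha<\frac13$. In \eqref{CD2} one has $C>2$ and $0<D<4\beta$ for $0<\beta<\frac16$.
\end{lem}
\begin{proof}
The function $e_-$ is a power series in $x=\cos^2(\psi/2)$ with positive coefficients. So it is positive and decreasing on $(0,\pi)$, and $D>0$. Write $C-D=\int_0^\pi e_-\,h\,d\psi$. The kernel $h$ is positive on $(0,\frac\pi2)$ and non-positive on $(\frac\pi2,\pi)$. Its integral is $(\sin2\pi\alpha-\sin\pi\alpha)/2\alpha$, which is positive. Hence $C-D\ge e_-|_{\psi=\pi/2}\int_0^\pi h\,d\psi>0$.

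For the second part write $\mathsf P_{1/12}(-c)=1-\sum_{j\ge1}a_jx^j$ and $B_-=1+\sum_{j\ge1}b_jx^j$. The ratios of consecutive terms show that $ja_j$ is positive and decreases from $\frac{13}{144}$, and that $jb_j$ increases from $\frac{35}{144}$ to $\frac1\pi\sin\frac{5\pi}{12}<\frac13$. With $l=-\log(1-x)$ we get
\[
1+\tfrac l3\ \ge\ \tilde e\ \ge\ 1+\tfrac{35}{144}l-\tfrac{13}{144}l\,(1+\tfrac l3)\ \ge\ 1-\tfrac{l^2}{33}.
\]
One has $\int_0^\pi l^2d\psi=4\pi(\log^22+\frac{\pi^2}{12})<5.22\,\pi$. Since $0<\cos(2\beta\psi)\le1$,
\[
C\ge\pi\Bigl(\frac{\sin(\pi/3)}{\pi/3}-\frac{5.22}{33}\Bigr)>0.66\,\pi>2 .
\]
On $(\frac\pi2,\pi)$ one has $l\le\log2$, so $0<\tilde e<1.24$. Thus $0<D<1.24\,\beta\pi^2/4<4\beta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By lemma~\ref{reduce} it is enough to show that \eqref{ext} does not split. Suppose that it does, and let $t_1$ be as in \eqref{coords}. By \eqref{abs} and lemma~\ref{ineq},
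\[
0<|\tau(t_1)|<1\qquad\text{for every }\tau:K\to\C .
\]
At the two embeddings with $\alpha=(n\pm1)/2n$ one has $|\beta|=1/2n$, and so $|\tau(t_1)|<1/n$. Therefore
\[
0<|N_{K/\Q}(t_1)|<n^{-2}.
\]
By proposition~\ref{integral}, $(1-\zeta)^2t_1$ is an algebraic integer. Its norm is nonzero and has absolute value less than $p^2/n^2\le1$. This is impossible.
\end{proof}

\end{document}
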